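\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\tin}{\theta_{\mathrm{in}}}
\newcommand{\tout}{\theta_{\mathrm{out}}}

\title{Long-Term Stability of Random Linear Boolean Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network model is stable if it forgets small perturbations. For linear Boolean networks, Derrida curves place the transition from order to chaos at average in-degree $K_c=1$. These curves describe a single update, and they do not determine what happens on the attractors. In this paper, we prove that the transition occurs in the long-term dynamics of large random linear networks, for in-degree distributions with any finite mean $K$, and we describe the chaotic regime. For $K>1$, a network with $n$ nodes has the following properties with high probability. First, every trajectory reaches its attractor within $O(\log^3 n)$ steps. Second, the distance between two random trajectories agrees with the fixed point of the Derrida curve at arbitrarily late times, and the proportion of single-node perturbations that are never forgotten has an explicit positive limit. Third, the number of attractor states is $2^{\alpha-O(\sqrt n\log^4n)}$, where $\alpha=\Theta(n)$ is the largest number of nodes covered by disjoint feedback loops. Up to the error term, no Boolean network on the same wiring diagram has more. For $K<1$, the number of attractor states is bounded in probability.
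\end{abstract}

\section{Introduction}

A Boolean network assigns to each node of a directed graph, its wiring diagram, a rule that computes the next binary value of the node from the values of its inputs. Iterating the rules leads every state into a cycle, called an attractor. When all rules are sums modulo $2$, the network is linear, and its attractors and transients can be read off from the canonical form of a matrix over $\F_2$~\cite{elspas,RHT}. This settles the dynamics of a given linear network. It leaves open what the canonical form of a large sparse network typically looks like.

Chandrasekhar, Kadelka, Laubenbacher and Murrugarra~\cite{CKLM} computed the Derrida curve of a linear network, which gives the average size of a perturbation after one update. They concluded that the critical average in-degree is $K_c=1$, and supported this with attractor statistics for networks with $20$ nodes. They also showed that the proportion of attractor states is $2^{-r}$, where $r$ is the dimension of the nilpotent part, but did not determine $r$ for their random networks.

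The usual route from one update to the long run is the annealed approximation~\cite{DP}, in which the network is resampled at each step. For a fixed random network, its prediction for the Hamming distance has been justified when the size tends to infinity before the time does~\cite{HN,MS}. Such arguments use the tree-like neighborhood of a node, which has only logarithmic depth. Long survival of perturbations has been proved for a contact process that keeps the wiring and uses fresh randomness at each step~\cite{CD,MV}. Recent work on the attractors themselves treats the fixed points of sparse networks~\cite{MTBD} and critical networks with one input per node~\cite{perm}.

On the algebraic side, the rank of a sparse random matrix is known asymptotically and does not depend on the field or on the nonzero entries~\cite{rank}. Our questions concern the ranks of all powers of the matrix. The available universality results for canonical forms need at least of order $\log n$ nonzero entries per row~\cite{shen}. We know of no earlier result that controls $r$ or the transients for a constant $K>1$.

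In this paper, we show that the transients have length $O(\log^3n)$, and that over so short a time cancellations modulo $2$ are rare. The long-term dynamics can then be read from the paths and cycles of the wiring diagram. Two earlier ideas are essential. The bound on cancellations extends the pinning method of Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien~\cite{rank} from matrices to trajectories. The bound on transients adapts the strategy of Sah, Sahasrabudhe and Sawhney~\cite{SSS}, who expose selected nodes last and follow a sliding window of singular values of a complex matrix. We follow a window of nilpotent Jordan blocks over $\F_2$.

Section~\ref{sec:background} describes the random networks. In Section~\ref{sec:stability} we state the bound on transients and determine the long-term effect of perturbations. In Section~\ref{sec:attractors} we determine the proportion of attractor states and bound the attractor lengths from below. Section~\ref{sec:discussion} discusses what remains open. The appendices contain the proof of the bound on transients.

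\section{Background}\label{sec:background}

A linear Boolean network is a map $F(x)=Mx$ on $\F_2^n$. Its wiring diagram $\W$ has an edge from $j$ to $i$ when $M_{ij}=1$. The space $\F_2^n$ is the direct sum of a nilpotent part, of dimension $r$, and a bijective part, of dimension $\rho=n-r$. The bijective part is the set of attractor states. The \emph{height} $h$ is the length of the longest transient, which is the size of the largest nilpotent Jordan block of $M$. Thus $\rank M^t=\rho$ for all $t\ge h$. We write $d(x,y)$ for the Hamming distance and $\alpha(\W)$ for the largest number of nodes covered by node-disjoint directed cycles of $\W$.

\begin{eg}\label{eg}
Let $n$ be even and let $M$ be block diagonal with blocks $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. The Derrida curve of a linear network depends only on its in-degrees~\cite{CKLM}, so this network is classified as chaotic, like every other one with in-degree $2$. Moreover, $\alpha(\W)=n$. Yet $M^2=0$, so every perturbation disappears after two steps and there is one attractor state.
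\end{eg}

\begin{dfn}
Fix a distribution $\mu$ on $\{0,1,2,\dots\}$ with finite mean $K$ and generating function $g$. Each node $i$ independently receives $D_i\sim\mu$ \emph{slots}. Each slot $(i,s)$ independently receives a uniformly random \emph{target} $J_{i,s}\in\{1,\dots,n\}$. The \emph{random linear network} has the update functions $f_i(x)=\sum_{s\le D_i}x_{J_{i,s}}$.
\end{dfn}

Let $G$ be the multigraph with one edge $J_{i,s}\to i$ for each slot. Then $\W$ is the subgraph of $G$ obtained by cancelling parallel edges in pairs. Let $M_*$ be the matrix obtained when each slot contributes its own indeterminate \emph{weight} in place of $1$. Ranks involving $M_*$ are taken over the field of rational functions in the weights over $\F_2$. Substituting values for weights cannot increase a rank.

Let $\tin$ and $\tout$ be the largest solutions in $[0,1]$ of
\[
1-\tin=g(1-\tin),\qquad 1-\tout=e^{-K\tout}.
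\]
These are the survival probabilities of the branching processes with offspring laws $\mu$ and $\mathrm{Poisson}(K)$. Unless $\mu(1)=1$, both are positive exactly when $K>1$. Logarithms are natural, constants may depend on $\mu$, and ``whp'' means with probability tending to $1$ as $n\to\infty$.

\begin{remark}
If $\mu$ has finite variance, all statements below that hold whp or in probability remain true when each node chooses distinct inputs. Indeed, the likelihood ratio is at most $\exp(\sum_iD_i^2/n)$ when all $D_i\le n/2$, and this is bounded whp. In particular, networks with fixed in-degree are covered. Networks with out-degree distribution $\mu$, such as scale-free networks with exponent above $2$, are given by $M^{\mathsf T}$. Our results and proofs apply to them with $\tin$ and $\tout$ exchanged.
\end{remark}

\section{Long-term stability of linear Boolean networks}\label{sec:stability}

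For large $n$, the Derrida formula of~\cite{CKLM} sends a relative distance $y$ to $\frac12(1-g(1-2y))$. This map has the fixed point $\tin/2$. We will show that typical networks, unlike the one in Example~\ref{eg}, maintain this distance on their attractors. The main ingredient is the following theorem, which is proved in Appendix~\ref{app:height}.

\begin{thm}\label{thm:height}
If $K>1$, there is a constant $C$ such that $h\le C\log^3n$ whp.
\end{thm}

Next we bound the effect of cancellations during $k$ updates. The bound remains useful long after the neighborhoods of nodes cease to be trees.

\begin{lem}\label{lem:compare}
Fix $k\ge1$ and a system of homogeneous linear equations over $\F_2$ in the coordinates of $x(0),\dots,x(k)$. Let $\nu$ be the dimension of the space of its solutions that also satisfy $x(t+1)=Mx(t)$ for $0\le t<k$. Define $\nu_*$ in the same way with $M_*$. Then $\nu\ge\nu_*$ and
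\[
\E[\nu-\nu_*]\le(K+1)k\sqrt n .
\]
\end{lem}

\begin{proof}
The first inequality follows by substitution. Let $p=\lceil\sqrt n\rceil$ and choose independent uniform nodes $\pi_1,\dots,\pi_p$. To \emph{pin} a node $j$ is to add the equations $x_j(t)=0$ for $0\le t<k$. Let $\nu^a$ and $\nu_*^a$ be the dimensions after pinning $\pi_1,\dots,\pi_a$. For $0\le a<p$,
\begin{equation}\label{eq:pin}
\nu-\nu_*\le\nu^a-\nu_*^a+k\sqrt n .
\end{equation}

Condition on the degrees, and pass from $M_*$ to $M$ by setting the weights to $1$ one at a time. Consider the turn of a slot of node $i$, with target $j$ and weight $w$. The update equations of $i$ read $u_t+w\,x_j(t)=0$ for $0\le t<k$, where the linear forms $u_t$ depend on neither $j$ nor $w$. Let $X_a$ be the space of linear forms modulo all other equations, including the first $a$ pins. In $X_a$, let $U_a$ be the span of the $u_t$ and let $E_a(j)$ be the span of the $x_j(t)$ with $t<k$.

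The update equations of $i$ contribute to the total rank the rank of the map $c\mapsto\sum_tc_t(u_t+w\,x_j(t))\in X_a$. This is a map into $U_a\oplus E_a(j)$ that does not depend on $w$, followed by $(u,e)\mapsto u+we$. For $w\ne0$, the second map has a kernel of dimension $\dim(U_a\cap E_a(j))$. So setting $w=1$ changes the dimension of the solution space by at most this number.

On the other hand, $X_{a+1}=X_a/E_a(\pi_{a+1})$, and hence $\dim U_a-\dim U_{a+1}=\dim(U_a\cap E_a(\pi_{a+1}))$. Both $j$ and $\pi_{a+1}$ are uniform and independent of $(X_a,U_a)$. Therefore
\[
\sum_{a=0}^{p-1}\E\dim(U_a\cap E_a(j))=\E[\dim U_0-\dim U_p]\le k .
\]
The expected number of slots is $Kn$. Summing over the slots and averaging \eqref{eq:pin} over $a$ gives $\E[\nu-\nu_*]\le Knk/p+k\sqrt n$.
\end{proof}

To apply the lemma we need long paths in $G$. We find them by depth-first search, as in~\cite{KS}.

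\begin{lem}\label{lem:paths}
Let $K>1$.
\begin{enumerate}[(i)]
\item There is $\delta>0$ such that whp $G$ contains a path with at least $2\delta n$ nodes.
\item Let $\eps>0$, let $k=\lceil C\log^3n\rceil$, and fix a set $S$ of $\lceil n^{2/3}\rceil$ nodes. Then whp $G$ contains at least $(\tin-\eps)|S|$ node-disjoint paths with $k$ edges that end in $S$. The same holds with $\tout$ for paths that start in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi\sim\mu$ for a backward search and $\xi\sim\mathrm{Poisson}(K)$ for a forward search, and let $\theta$ be the corresponding survival probability. Let $\xi_\Delta$ equal $\min(\xi,\Delta)$ with probability $1-1/\Delta$ and $0$ otherwise. Fix $\Delta$ so large that $\E\xi_\Delta=1+2\delta_0>1$ and the survival probability for $\xi_\Delta$ exceeds $\theta-\eps/2$.

The search keeps a set of used nodes and a stack. Each step removes the top node $j$, marks its children as used, and puts them on the stack. In the backward search, we reveal $D_j$, and the children are the unused nodes among the first $\Delta$ targets of $j$. In the forward search, the degrees are revealed in advance. We ask the unused nodes in turn whether they have a slot with target $j$, and stop if $\Delta$ children are found.

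There is $\beta>0$ such that, while at most $\beta n$ nodes are used, the conditional law of the number of children dominates that of $\xi_\Delta$. In the backward search, this holds because the targets are fresh and uniform. In the forward search, an unused node $i$ is only known to avoid some earlier nodes. So the answers are independent, and are positive with probability at least $1-(1-1/n)^{D_i}$. By truncating the degrees, we can lower these probabilities to numbers that are $O(1/n)$. For small $\beta$, their sum over the unused nodes is whp as close to $K$ as we wish. Poisson approximation then gives the claim.

The size of the stack thus dominates a random walk with steps $\xi_\Delta-1$. Every node on the stack is a child of a node on the search path from the start to the last removed node. So a stack of size $Y$ yields a path with at least $Y/\Delta$ nodes.

For (i), run $t=\lfloor\beta n/(\Delta+1)\rfloor$ steps, restarting at an unused node whenever the stack is empty. The final stack has size at least $\delta_0t$ whp. For (ii), mark $S$ as used, and run at most $\lceil\Delta(k+1)/\delta_0\rceil$ steps from each node of $S$ in turn, each time with a new stack. This uses $o(n)$ nodes. Each run finds a path with $k$ edges with conditional probability at least $\theta-\eps/2-o(1)$, and these paths are disjoint. The law of large numbers completes the proof.
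\end{proof}

\begin{thm}\label{thm:derrida}
Suppose that $\mu(1)\ne1$.
\begin{enumerate}[(i)]
\item Let $x,y$ be independent uniformly random states, and let $t=t(n)\to\infty$ at any rate. Then
\[
\frac1n\,d\big(F^t(x),F^t(y)\big)\longrightarrow\frac{\tin}2\quad\text{in probability.}
\]
\item The proportion of nodes $j$ whose perturbation is never forgotten, meaning that $F^t(x+e_j)\ne F^t(x)$ for all $t$ and $x$, converges to $\tout$ in probability.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(N,\theta)$ be $(M,\tin)$ or $(M^{\mathsf T},\tout)$, and fix a set $S$ of $\lceil n^{2/3}\rceil$ nodes. Consider the rows of $N^t$ indexed by $S$. Let $R_t$ be their rank and $Z_t$ the number of nonzero ones, so that $R_t\le Z_t$. The rank $R_t$ is nonincreasing in $t$ and constant for $t\ge h$.

A nonzero row requires a walk with $t$ edges that ends (respectively, starts) at its node. Any fixed number of generations of ancestors (respectively, descendants) of a node converges in law to the corresponding branching process. Hence
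\begin{equation}\label{eq:upper}
\E Z_t\le(\theta+o(1))|S|\qquad\text{whenever }t\to\infty .
\end{equation}

Now let $K>1$ and $k=\lceil C\log^3n\rceil$. Substitute weight $1$ on the paths from Lemma~\ref{lem:paths}(ii) and weight $0$ elsewhere. This shows that the analogue of $R_k$ for $M_*$ is at least $(\theta-\eps)|S|$ whp. For $N=M$, apply Lemma~\ref{lem:compare} to the equations $x_i(k)=0$ for $i\in S$, which give $\nu=n-R_k$. For $N=M^{\mathsf T}$, use $x(k)=0$ and $x_j(0)=0$ for $j\notin S$, which give $\nu=|S|-R_k$. Since $k\sqrt n=o(|S|)$, Markov's inequality yields $R_k\ge(\theta-2\eps)|S|$ whp. By Theorem~\ref{thm:height}, whp this bound holds for all $R_t$.

If $K\le1$, then $\theta=0$ and the lower bound is trivial. In both cases, \eqref{eq:upper} now shows that $R_t/|S|$ and $Z_t/|S|$ converge to $\theta$ in $L^1$.

Take $N=M$ and condition on $M$. Among the coordinates of $M^t(x+y)$ in $S$, there are $R_t$ independent fair bits, and at most $Z_t-R_t$ other coordinates are nonzero. So the relative distance on $S$ converges to $\tin/2$ in $L^1$. The relative distance on all nodes is the average of these identically distributed quantities over all choices of $S$. This proves (i). For (ii), take $N=M^{\mathsf T}$ and $t=n$, and average $Z_n/|S|$ over $S$ in the same way.
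\end{proof}

\section{Theoretical Results About Attractors}\label{sec:attractors}

In this section we turn to the state space graph. Theorem~\ref{thm:states} determines the exponent in the formula $2^{-r}$ of~\cite{CKLM}, and Theorem~\ref{thm:length} shows that typical attractors are long when $K>1$.

\subsection{Proportion of Attractor States}

Gadouleau~\cite{gadouleau}, building on work of Poljak~\cite{poljak}, proved that every Boolean network whose wiring diagram is contained in $\W$ has at most $2^{\alpha(\W)}$ attractor states. In particular, $\rho\le\alpha(\W)$. Example~\ref{eg} shows that the gap can be as large as $n$. For random networks it is small.

\begin{thm}\label{thm:states}
Let $2^\rho$ be the number of attractor states of the random linear network.
\begin{enumerate}[(i)]
\item If $K<1$, then $\E\rho\le K/(1-K)$. If $K=1$, then $\E\rho=O(\sqrt n)$.
\item If $K>1$, there is $\delta>0$ such that whp $\rho\ge\delta n$ and
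\[
\alpha(\W)-\sqrt n\log^4n\le\rho\le\alpha(\W).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The expected number of nodes on cycles of $G$ is at most
\[
\sum_{l=1}^n n(n-1)\cdots(n-l+1)\Big(\frac Kn\Big)^l\le\sum_{l\ge1}K^le^{-l(l-1)/(2n)} .
\]
Since $\rho\le\alpha(\W)$, this proves (i).

For (ii), let $k=\lceil C\log^3n\rceil$. By Theorem~\ref{thm:height}, $\rho=\rank M^k$ whp. Lemma~\ref{lem:compare} for the system $x(k)=0$ and Markov's inequality then give $\rho\ge\rank M_*^k-\sqrt n\log^4n$ whp. Substituting weight $1$ on an optimal family of disjoint cycles and $0$ elsewhere shows that $\rank M_*^k\ge\alpha(\W)$. Using the path from Lemma~\ref{lem:paths}(i) instead shows that $\rank M_*^k\ge2\delta n-k$ whp.
\end{proof}

\begin{cor}\label{cor:extremal}
If $K>1$, then whp the proportion of attractor states is $2^{-r}$ with $r=n-\alpha(\W)+O(\sqrt n\log^4n)$. Moreover, whp every Boolean network with wiring diagram contained in $\W$, linear or not, has at most $2^{(1+o(1))\rho}$ attractor states.
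\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:states}(ii) with Gadouleau's bound.
\end{proof}

\subsection{Length of Attractors}

\begin{thm}\label{thm:length}
If $K>1$, then whp all but a proportion $2^{-\delta n/2}$ of the states lead to attractors of length greater than $\sqrt n/\log n$.
\end{thm}

\begin{proof}
Let $\nu_l=\dim\ker(M^l+I)$. The matrix $M_*^l+I$ is invertible, because its determinant has constant term $1$. So Lemma~\ref{lem:compare} for the system $x(l)=x(0)$ gives $\E\nu_l\le(K+1)l\sqrt n$. The rows of $M$ are independent, and changing one of them changes $M^l$ by a matrix of rank at most $l$. By the bounded differences inequality, $\nu_l\le\E\nu_l+l\sqrt{n\log n}$ with probability at least $1-n^{-2}$. Thus whp only $2^{o(n)}$ states lie on attractors of length at most $\sqrt n/\log n$. For uniform $x$, the state $M^nx$ is uniform among the $2^\rho$ attractor states, and $\rho\ge\delta n$ whp.
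\end{proof}

\section{Discussion and Conclusions}\label{sec:discussion}

The threshold $K_c=1$ was obtained in~\cite{CKLM} from the effect of one update. We have shown that it also separates two kinds of long-term behavior. Below it, almost every single-node perturbation is forgotten and the number of attractor states stays bounded. Above it, a positive proportion of perturbations persist forever and the number of attractor states is exponential. Corollary~\ref{cor:extremal} gives a global meaning to the description of linear rules as the most unstable ones: on a typical wiring diagram, no other choice of rules gives an asymptotically larger exponent.

Several questions remain. By Theorem~\ref{thm:states}, the product of the number of attractors and their maximal length is exponential for $K>1$. We expect the lengths themselves to be exponential, but we have proved only the much weaker bound of Theorem~\ref{thm:length}. We have not computed a limit for $\alpha(\W)/n$, and we do not know whether the exponent $3$ in Theorem~\ref{thm:height} can be lowered to $1$.

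\appendix

\section{Linear Algebra}\label{app:algebra}

We encode transients as power series. Let $\cO=\F_2[[z]]$, and let $\val$ denote the order of vanishing at $z=0$. A vector $v$ over $\cO$ is \emph{primitive} if $v\not\equiv0\pmod z$. We put $\supp_tv=\{j:\val v_j<t\}$.

\begin{dfn}
The \emph{type} of a matrix over $\cO$ with independent rows is the sequence $\ell=(\ell_1\ge\ell_2\ge\cdots)$ of exponents of $z$ in its Smith normal form, padded with zeros. We write $|\ell|=\sum_a\ell_a$.
\end{dfn}

\begin{lem}\label{lem:chains}
Let $B$ be a square matrix over $\F_2$, and let $\ell$ be the type of $A=zI+B$.
\begin{enumerate}[(i)]
\item The nonzero $\ell_a$ are the sizes of the nilpotent Jordan blocks of $B$. There is a primitive $y$ with $y^{\mathsf T}A\equiv0\pmod{z^{\ell_1}}$.
\item If $v$ is primitive and $Av\equiv0\pmod{z^t}$, then $|\supp_tv|\ge t$.
\end{enumerate}
\end{lem}

\begin{proof}
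On the bijective part of $B$, the matrix $A$ is invertible over $\cO$. On a nilpotent block of size $l$, its Smith form is $\mathrm{diag}(1,\dots,1,z^l)$. If $PAQ$ is the Smith form of $A$, a suitable row of $P$ serves as $y^{\mathsf T}$. For (ii), write $v=\sum_ax_az^a$. Then $x_0\ne0$, $Bx_0=0$, and $Bx_a=x_{a-1}$ for $0<a<t$. So $x_0,\dots,x_{t-1}$ are linearly independent vectors supported in $\supp_tv$.
\end{proof}

The next lemma is a case of the classical interlacing of invariant factors.

\begin{lem}\label{lem:interlace}
Let an $(N-1)\times N$ matrix over $\cO$ have independent rows and type $\kappa$, and let $v$ be a primitive vector in its kernel. Add a row $b$ with $b\cdot v\ne0$, and let $\ell$ be the new type. Then
\[
|\ell|=|\kappa|+\val(b\cdot v)\qquad\text{and}\qquad\ell_1\ge\kappa_1\ge\ell_2\ge\kappa_2\ge\cdots .
\]
\end{lem}

\begin{proof}
Let $X$ be $\cO^N$ modulo the original rows. Pairing with $v$ maps $X$ onto $\cO$, and the kernel is the torsion submodule $Y'\cong\bigoplus_a\cO/(z^{\kappa_a})$. Hence $Y'$ embeds in $Y=X/\cO b\cong\bigoplus_a\cO/(z^{\ell_a})$ with quotient $\cO/(b\cdot v)$. Comparing dimensions gives the identity. The number of $a$ with $\ell_a\ge t$ is the minimal number of generators of $z^{t-1}Y$, and likewise for $\kappa$ and $Y'$. Since $z^{t-1}Y'$ is a submodule of $z^{t-1}Y$ with cyclic quotient, the first number exceeds the second by $0$ or $1$. This gives the inequalities.
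\end{proof}

\section{Height of the Nilpotent Tree}\label{app:height}

Here we prove Theorem~\ref{thm:height}, so $K>1$ and $n$ is large. We remove many short chains of nodes from the network and put them back one at a time. Each insertion removes almost all of the largest Jordan block with probability bounded away from zero, and it is unlikely to create a new long block.

Let $L$ be the largest integer with $L^{2L}\le\log n$, so that $L\to\infty$. Let $V_1$ consist of the first $\lfloor n/L\rfloor$ nodes and $V_0$ of the others. Besides its target $J$, give every slot an independent uniform \emph{spare target} $J'\in V_0$. A \emph{reduction} of $G$ is obtained by deleting any set $R\subseteq V_1$ of nodes and redirecting every remaining slot with $J\in R$ to its spare target.

\subsection{Supports of Long Transients}

\begin{dfn}
A set $U$ of nodes in a directed multigraph is \emph{$\sigma$-closed} if (a) at most $\sigma$ nodes of $U$ receive no edge from $U$, and (b) at most one node outside $U$ receives exactly one edge from $U$.
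\end{dfn}

\begin{lem}\label{lem:closed}
There are constants $\eta,\gamma\in(0,1)$ such that whp no reduction of $G$, and no reduction with its edges reversed, has a $(\gamma|U|/\log n)$-closed set $U$ with $\log^2n\le|U|\le\eta n$.
\end{lem}

\begin{proof}
Fix a set $U$ whose size $u$ is in this range, and let $\sigma=\lfloor\gamma u/\log n\rfloor$. Both $n^\sigma$ and $n$ are at most $e^{\gamma u}$. Put $\lambda=1+2/L$.

\emph{Case 1: original orientation.} Call a slot \emph{sure} if $J\in U$. Call it \emph{possible} if it is sure, or if $J\in V_1$ and $J'\in U$. A slot is possible with probability at most $\lambda u/n\le2\eta$. In any reduction containing $U$, the sure slots have targets in $U$, and only possible slots can have targets in $U$.

By (a), some $u-\sigma$ nodes of $U$ have a possible slot. For each node this has probability at most $K\lambda u/n$. By (b), at most one node of $V_0\setminus U$ has a sure slot and no other possible slot. For each node this has probability at least $g'(1-2\eta)u/n$. Different nodes are independent. So the expected number of sets of size $u$ that are $\sigma$-closed in some reduction is at most
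\[
\Big(\frac{en}u\Big)^un^{\sigma+1}\Big(\frac{K\lambda u}n\Big)^{u-\sigma}\Big(1-\frac{g'(1-2\eta)u}n\Big)^{(1-2\eta)n}
\le\Big(K\lambda\,e^{1+3\gamma-(1-2\eta)g'(1-2\eta)}\Big)^u .
\]
As $\eta,\gamma\to0$ and $n\to\infty$, the base tends to $Ke^{1-K}<1$.

\emph{Case 2: reversed orientation.} Since $g(1)=1$ and $g'(1)>1$, there are $q,\eps>0$ with $q+\eps<1$ and $g(q+\eps)<q$. Since $\mu$ has finite mean, we may take $\eta\le\eps^2/20$ so small that whp every set of at most $\eta n$ nodes owns at most $\eps^2n/20$ slots. Condition on such degrees, and let $U$ own $s$ slots.

By (a), we can select $u'=u-\sigma$ nodes of $U$ and, for each of them, a slot of $U$ that targets it. A given slot targets a given node in some reduction with probability at most $\lambda/n$. Expose the other $b=s-u'$ slots in order. Call one of them \emph{special} if its $J$ lies in $V_1\cup U$ or equals the $J$ or $J'$ of an earlier one. This has conditional probability at most $1/L+\eta+2s/n\le\eps^2/4$.

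In every reduction, the slots that are not special have distinct targets outside $U$. By (b), with at most one exception, each shares its target with another of the $b$ slots. That slot must come later and must be special. So at least $(b-1)/2$ slots are special, which has probability at most $2^b(\eps/2)^{b-1}=2\eps^{b-1}$. The conditional probability that $U$ is $\sigma$-closed in some reversed reduction is therefore at most
\[
\binom u\sigma u'!\binom s{u'}\Big(\frac\lambda n\Big)^{u'}2\eps^{s-u'-1}
\le\frac2\eps\,u!\,n^{\sigma-u}\Big(\frac\lambda q\Big)^u(q+\eps)^s .
\]
Here we used $\binom s{u'}q^{u'}\eps^{s-u'}\le(q+\eps)^s$. Now $\E(q+\eps)^s=g(q+\eps)^u$, and there are at most $n^u/u!$ sets $U$. The total for size $u$ is at most $\frac2\eps\big(e^\gamma\lambda\,g(q+\eps)/q\big)^u$.

For small $\eta$ and $\gamma$, the bases in both cases are bounded by a constant less than $1$. Summing over $u\ge\log^2n$ proves the lemma.
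\end{proof}

Let $T=\lceil2\gamma^{-1}\log^2n\rceil$. The \emph{matrix} $B$ of a multigraph has as its entry $B_{ij}$ the parity of the number of edges from $j$ to $i$.

\begin{lem}\label{lem:support}
Let $B$ be the matrix of a multigraph that has no closed set as in Lemma~\ref{lem:closed}. Suppose that $((zI+B)v)_i\equiv0\pmod{z^{2T}}$ for all but at most one $i$. Then $|\supp_{2T}v|>\eta n$ or $|\supp_Tv|<\log^2n$.
\end{lem}

\begin{proof}
Let $U_t=\supp_tv$ for $t\le2T$, and consider the congruences $zv_i\equiv(Bv)_i\pmod{z^t}$. They fail at any node of $U_{t-1}$ that receives no edge from $U_t$. They also fail at any node outside $U_t$ that receives exactly one edge from $U_t$. So $U_t$ is $(|U_t|-|U_{t-1}|+1)$-closed. If both alternatives were false, then for $T<t\le2T$ we would have $|U_t|-|U_{t-1}|+1>\gamma|U_t|/\log n\ge2$. This gives $|U_{t-1}|\le(1-\gamma/(2\log n))|U_t|$, and so $|U_T|\le\eta ne^{-\gamma T/(2\log n)}<1$, a contradiction.
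\end{proof}

\subsection{Rebuilding the Network}

Since $K>1$, we can fix $d_0\ge2$ with $\mu(d_0)>0$.

\begin{dfn}
A \emph{probe} is a sequence $p_1,\dots,p_L$ of distinct nodes of $V_1$, each with $d_0$ slots and each the target of exactly one slot, with the following properties. The slot that targets the \emph{root} $p_1$ belongs to a node of $V_0$. For $s<L$, the first slot of $p_s$ targets $p_{s+1}$. All other slots of these nodes, called \emph{leaves}, have targets in $V_0$.
\end{dfn}

Distinct probes are disjoint, because each node of a probe determines the root, and the root determines the probe.

\begin{lem}
The graph $G$ contains at least $m=\lfloor n/\log n\rfloor$ probes whp.
\end{lem}

\begin{proof}
Condition on the degrees. We may assume that there are at most $2Kn$ slots, that $V_0$ owns at least $n/2$ of them, and that at least $\mu(d_0)n/(2L)$ nodes of $V_1$ have $d_0$ slots. A given sequence of $L$ such nodes is a probe with probability $n^{1-L}e^{-O(L)}$. So the expected number of probes is at least $nL^{-L}e^{-O(L)}\ge2n/\log n$. Changing one target changes the number of probes by at most $3$, and the bounded differences inequality applies.
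\end{proof}

We now reveal the degrees, the slots of $V_1$ that have targets in $V_1$ together with these targets, and the number of slots of $V_0$ that target each node of $V_1$. This determines the probes, and we select the $m$ probes with the smallest roots. For each node of $V_1$ other than these roots, we also reveal which slots target it. The remaining slots of $V_0$ are called \emph{free}. Given this information, the $m$ roots are assigned to distinct free slots uniformly at random. All other undetermined targets are independent and uniform in $V_0$.

Let $G_t$ be the reduction that deletes the probes $t+1,\dots,m$, so that $G_m=G$. In $G_0$, the free slots have independent uniform targets in $V_0$, whatever the assignment of the roots. Therefore, given the revealed information and $G_0,\dots,G_{t-1}$, the graph $G_t$ arises by the following \emph{step}:
\begin{enumerate}
\item Pick a uniformly random \emph{available} slot, that is, a free slot not picked before.
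\item Add the $t$-th probe, and redirect the picked slot to its root.
\item Give the leaves of the probe independent uniform targets in $V_0$.
\end{enumerate}

For a small constant $\zeta<\min(\eta,1/3)$, call $G_{t-1}$ \emph{regular} if
\begin{enumerate}[(R1)]
\item neither it nor its reverse has a closed set as in Lemma~\ref{lem:closed};
\item it has at most $2Kn$ slots, and at most $\eta n/2$ of them are unavailable;
\item for every set $Z$ of at most $\zeta n$ nodes, at most $n/3$ slots have targets in $Z$.
\end{enumerate}
All the graphs $G_0,\dots,G_{m-1}$ are regular whp. For (R2), an unavailable slot belongs to $V_1$ or has $J\in V_1$, and the expected number of such slots is at most $2Kn/L$. For (R3), a slot with target in $Z$ has $J\in Z\cup V_1$, a set of size at most $2\zeta n$. Given at most $2Kn$ slots, the probability that some set of this size contains $J$ for more than $n/3$ slots is at most $2^n2^{2Kn}(2\zeta)^{n/3}$. This tends to $0$ for small $\zeta$.

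\subsection{Evolution of the Jordan Blocks}

Consider step $t$. Let $B$ be the matrix of $G_{t-1}$, let $A=zI+B$, and let $i$ own the picked slot. Write $\ell$ for the type of $A$, $\kappa$ for the type of $A$ without row $i$, and $\ell'$ for the type of the corresponding matrix of $G_t$. Let $v$ be a primitive vector annihilated by all rows of $A$ except row $i$.

The step amounts to replacing one row. Let $b_0$ be row $i$ of $A$ with the picked slot removed. Let $b_s$ be the sum of the unit vectors $e_J$ over the leaves of $p_s$. In the matrix $zI+B'$ of $G_t$, the rows of $i,p_1,\dots,p_L$ are
\[
b_0+e_{p_1},\qquad b_s+ze_{p_s}+e_{p_{s+1}}\quad(1\le s<L),\qquad b_L+ze_{p_L},
\]
and no other row involves the columns of the probe. Replace the last of these rows by their combination with coefficients $z^L,z^{L-1},\dots,1$, which is
\[
b=\sum_{s=0}^Lz^{L-s}b_s .
\]
The first $L$ of these rows form a unitriangular block in the columns of the probe, and this block can be split off by column operations. So $\ell'$ is the type of $A$ with row $i$ replaced by $b$. Writing $A_i$ for the old row, Lemma~\ref{lem:interlace} gives
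\begin{equation}\label{eq:types}
\begin{aligned}
|\ell|-|\kappa|&=\val(A_i\cdot v),&\qquad \ell_{a+1}&\le\kappa_a\le\ell_a,\\
|\ell'|-|\kappa|&=\val(b\cdot v),& \ell'_{a+1}&\le\kappa_a\le\ell'_a .
\end{aligned}
\end{equation}
Call the step \emph{cutting} if $|\ell|-|\kappa|\ge\ell_1-3T$, and \emph{bad} if $|\ell'|-|\kappa|>3T$. A step may be both.

\begin{lem}\label{lem:step}
There is a sequence $\eps_n\to0$ with the following property. Given any history for which $G_{t-1}$ is regular, step $t$ is cutting with probability at least $c=\eta/(4K)$ and bad with probability at most $\eps_n$.
\end{lem}

\begin{proof}
If $\ell_1\le3T$, the step is always cutting. Otherwise take $y$ from Lemma~\ref{lem:chains}(i). Part (ii) of that lemma, applied to $B^{\mathsf T}$, gives $|\supp_Ty|\ge T\ge\log^2n$. So Lemma~\ref{lem:support} for the reversed graph gives $|\supp_{2T}y|>\eta n$. For each $j\in\supp_{2T}y$,
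\[
\sum_{i'}y_{i'}B_{i'j}\equiv zy_j\not\equiv0\pmod{z^{2T+1}},
\]
so $j$ is the target of a slot whose owner $i'$ has $\val y_{i'}\le2T$. By (R2), we pick such a slot with probability at least $c$. In that case $y_i(A_i\cdot v)=y^{\mathsf T}Av\equiv0\pmod{z^{\ell_1}}$ gives $\val(A_i\cdot v)\ge\ell_1-2T$, and the step is cutting.

For the second bound, condition on the picked slot. This fixes $v$ and $b_0$. By Lemma~\ref{lem:support}, there are two cases.

\emph{Case 1: $|\supp_Tv|<\log^2n$.} Lemma~\ref{lem:chains}(ii), applied to the graph without the picked slot, shows that $\val(b_0\cdot v)<\lceil\log^2n\rceil$. With probability $1-O(L\log^2n/n)$, no leaf has its target in $\supp_Tv$. Then $b\cdot v\equiv z^Lb_0\cdot v\not\equiv0\pmod{z^T}$, and the step is not bad.

\emph{Case 2: $|\supp_{2T}v|>\eta n$.} We claim that for every $a\in\cO$ the set $Z=\{j:\val(v_j-a)\le2T\}$ has more than $\zeta n$ elements. If not, then $\val a<2T$ because $\zeta<\eta$. By (R3), some node $j\ne i$ lies outside $Z$ and has all its targets outside $Z$. Its row gives $(z+D_j)a\equiv0\pmod{z^{2T+1}}$. This is impossible, since $\val(z+D_j)\le1$.

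Condition on all leaves except the last slot of each $p_s$, which is a leaf because $d_0\ge2$. Then $b\cdot v$ is a constant plus $\sum_{s=1}^Lz^{L-s}\omega_s$, where the $\omega_s$ are independent copies of $v_J$ for uniform $J\in V_0$. Generate $\omega_s$ by drawing two independent copies and choosing one with a fair coin. Let $\tau_s$ be the valuation of the difference of the two copies. The $\tau_s$ are independent and identically distributed, and the claim gives $\Pr(\tau_s\le2T)\ge\zeta/2$.

Say that $s\ne s'$ \emph{collide} if $\tau_s-s=\tau_{s'}-s'<\infty$. For fixed $s$, the collision probabilities sum to at most $1$ over $s'$. By averaging over subsets, there is a set $H$ of $\lfloor L^{1/3}\rfloor$ indices that contains a collision with probability $O(L^{-1/3})$. Hence, with probability $1-o(1)$ uniformly in $v$, the numbers $L-s+\tau_s$ for $s\in H$ take at least $\zeta|H|/4$ distinct values below $3T$. Switching coin $s$ changes $b\cdot v$ by a series of valuation $L-s+\tau_s$. Series with distinct valuations below $3T$ are linearly independent over $\F_2$ modulo $z^{3T}$. So $b\cdot v\equiv0\pmod{z^{3T}}$ has probability at most $2^{-\zeta|H|/4}+o(1)=o(1)$.
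\end{proof}

It remains to show that the errors of size $3T$ do not accumulate. We use a harmonic averaging argument of the kind known from the cup game of Dietz and Sleator~\cite{DS}.

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $X_s$ and $Y_s$ count the cutting steps and the bad steps among the last $s$ steps. For this purpose, count a step from an irregular graph as cutting and not bad. There is whp no such step. By Lemma~\ref{lem:step} and Azuma's inequality,
\[
\Pr(X_s<cs/2)+\Pr(Y_s>cs/8)\le2e^{-c's}
\]
for a constant $c'>0$. Choose $s_0\to\infty$ with $s_0\le\log n$ and $s_0\eps_n\to0$. Then whp $Y_{s_0}=0$, and $X_s\ge cs/2$ and $Y_s\le cs/8$ for all $s_0\le s\le m$. On this event,
\begin{equation}\label{eq:counts}
Y_s\le X_{s-1}/2\qquad(1\le s\le m).
\end{equation}

For $a\ge0$ and $w\ge1$, write $\langle\ell\rangle_{a,w}=(\ell_{a+1}+\dots+\ell_{a+w})/w$. By \eqref{eq:types}, the numbers $\ell'_j-\kappa_j$ are nonnegative, and their sum is at most $3T$ unless the step is bad. The numbers $\kappa_j-\ell_{j+1}$ are also nonnegative, and their sum is at most $3T$ if the step is cutting. Together with the other inequalities in \eqref{eq:types}, this gives
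\begin{align*}
\langle\ell'\rangle_{a,w}&\le\langle\kappa\rangle_{a,w}+3T/w&&\text{if the step is not bad},\\
\langle\ell'\rangle_{a,w}&\le\langle\kappa\rangle_{a-1,w}&&\text{if }a\ge1,\\
\langle\kappa\rangle_{a,w}&\le\langle\ell\rangle_{a,w}&&\text{always},\\
\langle\kappa\rangle_{a,w}&\le\langle\ell\rangle_{a+1,w}+3T/w\le\langle\ell\rangle_{a,w+1}+3T/w&&\text{if the step is cutting}.
\end{align*}

We apply these inequalities backwards in time, starting from $(a,w)=(0,1)$. A bad step decreases $a$, and the cutting steps alternately increase $a$ and $w$. After $s$ steps the window is
\[
a_s=\lceil X_s/2\rceil-Y_s,\qquad w_s=1+\lfloor X_s/2\rfloor .
\]
By \eqref{eq:counts}, $a_{s-1}\ge1$ whenever the $s$-th step from the end is bad, so each application is valid. If $\ell^{(t)}$ denotes the type for $G_t$, we obtain
\[
\langle\ell^{(m-s+1)}\rangle_{a_{s-1},w_{s-1}}\le\langle\ell^{(m-s)}\rangle_{a_s,w_s}+\frac{6T}{w_{s-1}}\qquad(1\le s\le m).
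\]
Finally, $|\ell^{(0)}|\le n$, and $w_s\ge cs/4$ for $s\ge s_0$. Summing over $s$ gives
\[
h=\ell^{(m)}_1\le\frac n{w_m}+6T\sum_{s=0}^{m-1}\frac1{w_s}=O(\log n)+O(T\log n)=O(\log^3n).\qedhere
\]
\end{proof}

\end{document}
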